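\documentclass[11pt]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ein}{\mathrm{in}}
\newcommand{\eout}{\mathrm{out}}

\title[Chirotopes of arrangements of double pseudohyperplanes]{LR characterization of chirotopes of arrangements of double pseudohyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habert and Pocchiola proved that an arrangement of double pseudolines, the dual of a planar family of disjoint convex bodies, is determined by its chirotope, and that chirotopes are recognized on subsets of at most five indices. We prove the corresponding theorem in every dimension $d\ge2$, answering two of their questions. An arrangement of double pseudohyperplanes of $\RP^d$ is determined by its subarrangements of size $d+1$, and chirotopes are recognized on subsets of at most $d+3$ indices. The subsets of size $d+3$ serve only to make certain circular orders transitive; all the topology is decided on subsets of size $d+2$. In the plane, we prove their conjecture that an arrangement of double pseudolines has genus one as soon as its subarrangements of size at most four do. The numbers $d+1$, $d+2$ and $d+3$ are optimal. The arrangements are not assumed to be simple, smooth or piecewise linear.

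\medskip
\noindent{\bf Keywords.} Convexity, double pseudolines, pseudosphere arrangements, chirotopes, local realizability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An LR (local realizability) characterization says that a family of small configurations comes from one large configuration as soon as its subfamilies of bounded size do. There is one for pseudohyperplanes, by the work of Folkman and Lawrence~\cite{FL}. Habert and Pocchiola~\cite{HP} gave one for double pseudolines and asked whether it persists in higher dimensions. We recall the objects involved, then state our results and outline their proofs.

\subsection{Double pseudohyperplanes and their caps}
Let $d\ge2$, let $\Sph^d$ be the oriented unit sphere of $\mathbb R^{d+1}$, let $\RP^d$ be its quotient by the antipodal map, and put $h=1/\sqrt{2d}$. The first two definitions below come from \cite[Section~7]{HP}.
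\begin{enumerate}
\item A \emph{double pseudohyperplane} is the image of the hypersurface $|x_1|=h$ under a self-homeomorphism of $\RP^d$. Its preimage in $\Sph^d$ bounds two disjoint antipodal closed balls, its \emph{caps}.
\item The \emph{standard arrangement} consists of the hypersurfaces $|x_i|=h$, $1\le i\le d$. An \emph{arrangement of double pseudohyperplanes} is a finite family of at least $d$ double pseudohyperplanes, any $d$ of which are the image of the standard arrangement under a self-homeomorphism of $\RP^d$.
\item Our arrangements are \emph{indexed} by a finite set $I$ and \emph{signed}: the two caps of the member of index $i$ are named $D_i$ and $D_{\bar i}$. We write $E=I\cup\bar I$ and $\gamma_e=\partial D_e$. Both $i$ and $\bar i$ are said to have index $i$, and a subset of $E$ is \emph{rainbow} if its elements have distinct indices.
\item Two arrangements are \emph{isomorphic} if an orientation-preserving homeomorphism of $\Sph^d$ that commutes with the antipodal map carries each cap of the first onto the cap of the second with the same name.
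\end{enumerate}
For $d=2$ these are the arrangements of double pseudolines. By \cite[Theorem~4]{HP}, their isomorphism classes correspond bijectively, through duality, to those of finite families of pairwise disjoint oriented convex bodies of topological projective planes.

\begin{remark}
The questions of \cite{HP} speak of oriented arrangements. For even $d$, signing a double pseudohyperplane is the same as orienting it, since exactly one of its two oriented lifts is the oriented boundary of its cap. For odd $d$ an orientation selects no cap, and signs are the appropriate substitute, as they are for oriented matroids.
\end{remark}

\subsection{Definitions and main results}
The \emph{chirotope} of an arrangement with at least $d+1$ indices assigns to each $(d+1)$-subset of $I$ the isomorphism class of the corresponding subarrangement.

\begin{theorem}\label{main}
Let $d\ge2$. Two arrangements of double pseudohyperplanes of $\RP^d$ with the same chirotope are isomorphic. A map $\chi$ on the $(d+1)$-subsets of a finite set $I$ is a chirotope if and only if, for every $J\subseteq I$ of size $d+1$, $d+2$ or $d+3$, its restriction to the $(d+1)$-subsets of $J$ is a chirotope. \qed
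\end{theorem}

The case $d=2$ is \cite[Theorem~2]{HP}, and the general case answers the two questions that close \cite[Section~7]{HP}. The planar proof of the first assertion rests on a list of arrangements of three and four curves, and that of the second on the connectedness of mutation graphs. Our proofs use neither.

For the first assertion, we show that two arrangements with the same chirotope can differ only by exchanging blocks of vertices along some circles. A parity lemma forces these exchanges to be independent of the signs. The antipodal map then yields a free involution on a set of odd cardinality, which is absurd.

The second assertion follows from a sharper statement. Let $F$ be a rainbow $(d-1)$-tuple. The spheres $\gamma_f$, $f\in F$, meet in an oriented circle. Each cap $D_e$ whose index does not occur in $F$ meets this circle in an arc, running from a point $e^{\ein}$ to a point $e^{\eout}$. The \emph{cycle} of $F$ is the circular preorder of these symbols, that is, their circular order with ties allowed. A \emph{system of cycles} of dimension $d$ is any map $\CC$ assigning to each such $F$ a circular preorder of these symbols. It can be restricted to any set of at least $d$ indices. Cycles play the part of the node cycles of \cite{HP} and of the hyperline sequences of Bokowski, King, Mock and Streinu~\cite{BKMS}.

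\begin{theorem}\label{cycles}
Let $d\ge2$. A system of cycles comes from an arrangement of double pseudohyperplanes of $\RP^d$ if and only if each of its restrictions to at most $d+2$ indices does. \qed
\end{theorem}

In dimension two the proof is a computation with the intersection form of a surface. In higher dimensions we insert the spheres one at a time, using deletion and contraction as in \cite{BKMS}, and show that no obstruction arises beyond the two-dimensional ones.

The same computation settles a conjecture of Habert and Pocchiola. In \cite[Section~5]{HP} an arrangement of double pseudolines \emph{of genus $g$} is a family of simple closed curves cellularly embedded in a closed nonorientable surface of genus $g$. A subarrangement is regarded as living in the surface obtained by capping off its tubular neighborhood with disks. Any two curves must form the standard arrangement, with coherent disk sides.

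\begin{theorem}\label{genus}
An arrangement of double pseudolines has genus $1$ if and only if its subarrangements of size at most $4$ have genus $1$. \qed
\end{theorem}

This is proved in \cite{HP} with $5$ in place of $4$. The statement with $4$ is conjectured there and reduced to a computer check; we know of no published proof. The closest other results concern orientable surfaces. Ortner~\cite{O} showed that an arrangement of pairwise crossing pseudocircles embeds in the sphere if its subarrangements of size four do. Colin de Verdi\`ere, Medina, Rold\'an-Pensado and Salazar~\cite{CMRS} extended this to higher genus, and showed that five is the right number for graphs that all meet one of them. These results do not give Theorem~\ref{genus}, because the two lifts of a double pseudoline are disjoint.

Through the duality recalled above, the first assertion of Theorem~\ref{main} and Theorem~\ref{cycles} sharpen the characterization of chirotopes of convex bodies in \cite[Theorem~5]{HP}.

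\begin{corollary}\label{bodies}
A map $\chi$ on the $3$-subsets of a finite set is the chirotope of a planar family of pairwise disjoint convex bodies if and only if its restrictions to subsets of size at most $4$ are, and, for each body, the circular preorders of its bitangents determined by these restrictions extend to a single circular preorder. \qed
\end{corollary}

Finally, none of the three numbers can be lowered.

\begin{theorem}\label{optimal}
Let $d\ge2$.
\begin{enumerate}
\item All arrangements on a given set of $d$ indices are isomorphic, but not all arrangements on $d+1$ indices are.
\item Some system of cycles on $d+2$ indices comes from no arrangement, although all its proper restrictions do.
\item Some map on the $(d+1)$-subsets of a $(d+3)$-set is not a chirotope, although all its proper restrictions are. \qed
\end{enumerate}
\end{theorem}

For $d=2$, examples of this kind already appear in \cite[Section~5]{HP}.

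\subsection{Organization of the paper}
Section~\ref{sec:caps} introduces arrangements of caps, which need not be centrally symmetric, and shows that they are coded by their cycles. Section~\ref{sec:planar} proves Theorem~\ref{genus}. Section~\ref{sec:chiro} shows that the chirotope determines the cycles. Section~\ref{sec:LR} realizes systems of cycles and completes the proofs of the results above. Section~\ref{sec:open} lists open problems. The proof that arrangements induce regular cell decompositions is given in the appendix.

\section{Arrangements of caps}\label{sec:caps}

The trace of an arrangement on one of its spheres has no central symmetry in general. In this section we define a wider class that is closed under taking traces, code it by cycles, and explain how to recover the symmetry.

\subsection{Flats and cells}
Let $d\ge1$ and let $S$ be an oriented topological $d$-sphere. A \emph{cap} of $S$ is the image of a closed hemisphere under a homeomorphism $\Sph^d\to S$. Let $E$ be a finite set of elements, each having an index. We require that at least $d$ indices occur, each once or twice. Two elements with the same index are \emph{twins}, written $e$ and $\bar e$. Given caps $D_e$, $e\in E$, put $\gamma_e=\partial D_e$ and $S_F=\bigcap_{e\in F}\gamma_e$, with $S_\emptyset=S$. The caps form an \emph{arrangement of caps of dimension $d$} if
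\begin{enumerate}
\item[(A1)] twin caps are disjoint, and
\item[(A2)] whenever $|F|\le d-1$, $e\notin F$ and $F\cup\{e\}$ is rainbow, $S_F$ is a sphere of dimension $d-|F|$, and $D_e\cap S_F$ is a cap of $S_F$ with boundary $S_{F\cup\{e\}}$.
\end{enumerate}
The caps of an arrangement of double pseudohyperplanes satisfy these conditions. An \emph{isomorphism} of arrangements of caps is an orientation-preserving homeomorphism matching caps with the same name.

The spheres $S_F$ in (A2) are the \emph{flats}, and the one-dimensional flats are the \emph{circles}. When $F$ is ordered, we orient $S_{(F,e)}$ as the boundary of $D_e\cap S_F$. Cycles are then defined as in the introduction. The caps whose indices do not occur in $F$ induce an arrangement of caps on $S_F$, the \emph{trace} on $S_F$.

The \emph{sign vector} of a point has entry $+$, $0$ or $-$ at $e$ according as the point is inside $D_e$, on $\gamma_e$ or outside $D_e$. The \emph{vertices} are the finitely many points with at least $d$ zeros. The \emph{cells} are the connected components of the sets of constant sign vector, and the \emph{regions} are the cells with no zero.

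We use two known results.
\begin{enumerate}
\item[(F1)] \emph{If $|E|=d$, some homeomorphism $S\to\Sph^d$ carries the caps onto the hemispheres $x_1\ge0,\dots,x_d\ge0$.} This is the uniqueness part of the topological representation theorem for oriented matroids, for $d$ independent pseudospheres; see \cite{FL,M}, \cite[Section~5.1]{BLSWZ} and \cite{BKMS}.
\item[(F2)] \emph{Let $\Sigma$ be a topological $(n-1)$-sphere in an $n$-sphere, locally flat outside a finite set $V$. If $n=3$, suppose also that each point of $V$ lies on a tame arc contained in $\Sigma$. Then $\Sigma$ is the boundary of a cap.} For $n\le2$ this is classical, and for $V=\emptyset$ it is Brown's theorem~\cite{B1,B2}. One reduces to that case by the theorem of Cantrell, Chernavskii and Kirby \cite{Ca,Ch,K} when $n\ge4$, and by that of Doyle and Hocking~\cite{DH} when $n=3$; see also \cite{Cn}.
\end{enumerate}
The extra hypothesis for $n=3$ holds whenever $\Sigma$ is a subcomplex of a regular cell decomposition of the $3$-sphere, since such subcomplexes are tame~\cite{Mo}.

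By (F1), near a point that is not a vertex, the caps whose boundaries contain the point are coordinate half-spaces. We call this the \emph{local model}. It also follows from (F1) that transposing two entries of $F$ reverses the orientation of $S_F$.

\begin{theorem}\label{cells}
Let $\cA$ be an arrangement of caps of dimension $d$.
\begin{enumerate}
\item Its cells form a regular cell decomposition of $S$.
\item Distinct cells with the same sign vector have disjoint closures.
\item Suppose that $d\ge2$ and that the deletion $\cA\setminus e$ still has at least $d$ indices. A region of $\cA\setminus e$ containing $m$ regions of the trace on $\gamma_e$ is cut by them into $m+1$ regions of $\cA$.
\end{enumerate}
\end{theorem}
\begin{proof}
See the appendix.
\end{proof}

For a sign vector $X$ with no zero, let $Z_X$ be the closure of the set of points whose sign vector is obtained from $X$ by replacing exactly one entry with $0$.

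\begin{lemma}[Extension Lemma]\label{extension}
Let $d\ge2$. The boundaries of the regions with sign vector $X$ are the connected components of $Z_X$. Every sign-preserving homeomorphism between the $(d-1)$-skeleta of two arrangements of caps on $E$ extends to a sign-preserving homeomorphism between their spheres.
\end{lemma}
\begin{proof}
The boundary of such a region is a union of closed $(d-1)$-cells, so it lies in $Z_X$. Conversely these boundaries cover $Z_X$, by the local model. They are connected because $d\ge2$, and pairwise disjoint by Theorem~\ref{cells}. A sign-preserving homeomorphism of skeleta therefore matches the boundaries of the regions, and it extends by coning.
\end{proof}

\subsection{Coding by cycles}
A \emph{label} is a rainbow $(d-1)$-tuple $F$ together with a symbol $e^{\ein}$ or $e^{\eout}$ of its cycle. It names a vertex, and its \emph{support} is $F\cup\{e\}$. The labels with a given support name two vertices, according to a rule that by (F1) is the same in all arrangements: a transposition in $(F,e)$ exchanges $\ein$ and $\eout$. If two supports differ in one element, their vertices lie on a common circle. Any two $d$-subsets of the zeros of a vertex are connected by exchanges of one element at a time. Consequently
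\begin{enumerate}
\item[$(*)$] two labels name the same vertex if and only if they are linked by a chain of coincidences, each given by the transposition rule or by a single cycle.
\end{enumerate}

\begin{theorem}\label{coding}
Two arrangements of caps with the same cycles are isomorphic. All isomorphisms between them induce the same bijection of cells.
\end{theorem}
\begin{proof}
By $(*)$ the labels define a bijection between the vertices. The cycles extend it to a homeomorphism of the $1$-skeleta, which preserves signs because a cycle determines the sign vectors along its circle. Apply Lemma~\ref{extension} to the flats in order of increasing dimension. The extensions do not interfere, since a $k$-cell with $k\ge1$ lies in only one $k$-dimensional flat. The result preserves the caps and the orientations of the circles, hence the orientation of the sphere.

Every isomorphism preserves labels. By Theorem~\ref{cells}(2), a cell is determined by its sign vector and any one of its vertices. This proves the second assertion.
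\end{proof}

We shall often use the fact that a circular preorder is determined by its restrictions to triples. Thus a system of cycles is determined by its restrictions to at most $d+2$ indices.

\subsection{Central symmetry}

\begin{lemma}\label{symmetry}
Let $d\ge2$ and $E=I\cup\bar I$.
\begin{enumerate}
\item Two arrangements of double pseudohyperplanes with the same cycles are isomorphic.
\item An arrangement of caps of $\Sph^d$ with $D_{\bar e}=-D_e$ for all $e$ is the family of caps of an arrangement of double pseudohyperplanes.
\item Let $\cA$ be an arrangement of caps whose subarrangements with at most $d+2$ indices have the cycles of arrangements of double pseudohyperplanes. Then $\cA$ is isomorphic to an arrangement as in {\rm(2)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Call \emph{symmetry} an involution of degree $(-1)^{d+1}$ that exchanges twin caps and maps no cell to itself. In (1) and (2) the antipodal map is a symmetry, by Brouwer's fixed point theorem.

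Suppose that two arrangements carry symmetries and have the same cycles. The bijection of cells in Theorem~\ref{coding} commutes with the symmetries, by uniqueness. It is therefore induced by an equivariant isomorphism: proceed by increasing dimension, coning over one cell of each orbit. This proves (1). A subarrangement with $d$ indices has the cycles of the standard arrangement, since each of its cycles records only two disjoint arcs. This proves (2).

For (3), let $\cA^*$ be obtained from $\cA$ by exchanging the names of all twins and multiplying the orientation by $(-1)^{d+1}$. By hypothesis $\cA$ and $\cA^*$ have the same cycles on any $d+2$ or fewer indices, so there is an isomorphism $\varphi:\cA\to\cA^*$. By uniqueness, $\varphi^2$ preserves every cell, and $\varphi$ permutes the cells of a subarrangement with $d$ indices as the antipodal map permutes those of the standard arrangement. So $\varphi$ preserves no cell of such a subarrangement, and hence no cell of $\cA$. Its permutation of the cells is then induced by an involution: by increasing dimension, cone over one cell of each orbit and use the inverse map on the other. This involution is a symmetry of a subarrangement with $d$ indices. By the previous paragraph it is conjugate to the antipodal map.
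\end{proof}

\section{Planarity theorem}\label{sec:planar}

In this section we prove Theorem~\ref{genus}, in a form that needs no symmetry and no bound on the number of crossings. Generating homology by cycles that use few curves is an idea also found in \cite{CMRS}. The gain from five to four comes from the skew-symmetry of the integral intersection form.

\begin{theorem}\label{planar}
Let $(c_e)$ be a finite family of simple closed curves in an oriented surface, whose union is a finite graph $G$. Suppose that the curves carry indices, and that two curves meet if and only if their indices differ. If for every set of at most four indices the union of the corresponding curves has a planar neighborhood, then so has $G$.
\end{theorem}
\begin{proof}
We may assume that there are at least five indices. Let $\omega$ be the intersection form on $H=H_1(G;\mathbb Z)$, computed in a regular neighborhood of $G$. We must show that $\omega=0$. By hypothesis, $\omega$ vanishes on any two cycles that together use at most four indices.

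Choose a base point on each curve. For $a,b$ with different indices, choose a path $p_{ab}$ in $c_a\cup c_b$ between the base points, with $p_{ba}=-p_{ab}$. For a rainbow triple put $t(a,b,c)=p_{ab}+p_{bc}+p_{ca}$. This \emph{triangle} is alternating in its arguments, and for a rainbow quadruple
\begin{equation}\label{tetra}
t(a,b,c)=t(u,b,c)-t(u,a,c)+t(u,a,b).
\end{equation}
Let $R\subseteq H$ be generated by the cycles using at most two indices. Modulo $R$, a closed walk in $G$ is a sum of paths $p_{ab}$ along a closed walk in the intersection graph of the curves. That graph is complete multipartite with at least three parts, so its cycles are generated by triangles. Thus $H$ is generated by $R$ and the triangles. By \eqref{tetra} we may use only the triangles containing any one prescribed index. It follows that $\omega(R,H)=0$, and that it suffices to prove the orthogonality of two triangles sharing an index.

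Triangles sharing two indices are orthogonal by hypothesis. For a rainbow quintuple put
\[
f(a,b,c,p,q)=\omega\bigl(t(a,b,c),\,t(a,p,q)\bigr).
\]
Let $a'$ be any element with the same index as $a$. By \eqref{tetra}, $t(a',p,q)-t(b,p,q)$ is a combination of two triangles that each share two indices with $t(a,b,c)$. Hence
\begin{equation}\label{shift}
\omega\bigl(t(a,b,c),\,t(a',p,q)\bigr)=\omega\bigl(t(a,b,c),\,t(b,p,q)\bigr)=f(b,c,a,p,q).
\end{equation}
Taking $a'=a$ shows that $f$ is invariant under the cyclic permutation of its arguments $1,2,3$. Skew-symmetry gives
\begin{equation}\label{skew}
f(a,b,c,p,q)=-f(a,p,q,b,c),
\end{equation}
so $f$ is also invariant under the cyclic permutation of its arguments $1,4,5$. These two permutations generate the alternating group $A_5$. The permutation in \eqref{skew} is even, so $f=-f$ and $f=0$. Now \eqref{shift} completes the proof.
\end{proof}

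\begin{proof}[Proof of Theorem~\ref{genus}]
Only the sufficiency needs proof. Lift the arrangement to the orientation double cover of its surface. Each curve is two-sided and lifts to two disjoint closed curves, to which we give its index. Lifts with different indices meet, as they do in the standard arrangement. The tubular neighborhood of at most four curves embeds in $\RP^2$, so its preimage, which is its orientation cover, embeds in $\Sph^2$. By Theorem~\ref{planar} the whole lifted graph has a planar neighborhood. This graph is cellularly embedded, so the cover is a sphere and the genus is $1$.
\end{proof}

\section{Cycles and chirotopes}\label{sec:chiro}

In this section we prove the first assertion of Theorem~\ref{main}. The proof has three ingredients:
\begin{enumerate}
\item a description of the only way in which two cycles can differ;
\item a parity lemma for four circles on a $2$-sphere;
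\item a count of the regions lying on one side of a sphere.
\end{enumerate}
By Lemma~\ref{symmetry} it is enough to show that the chirotope determines the cycles, and for this we may assume that $|I|=d+2$. Throughout the section, $\Gamma$ and $\Gamma'$ are arrangements of double pseudohyperplanes on these indices with the same chirotope.

\subsection{Blocks}
The cycle of a circle involves three indices, which form the \emph{triple} of the circle. Its restrictions to any two of them are the same in $\Gamma$ and $\Gamma'$. The circle is \emph{flipped} if its two cycles differ. The four points of an index $j$ cut the circle into four open arcs, the \emph{gaps} of $j$. The following argument is the one used in \cite[Section~4]{HP} to isolate the arrangements called martagons there.

\begin{lemma}\label{blocks}
On a flipped circle the points of the three indices occupy three pairwise disjoint closed arcs, the \emph{blocks}. The two cycles differ by the exchange of two blocks, the order inside each block being unchanged.
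\end{lemma}
\begin{proof}
Let the triple be $\{j,k,l\}$. The position of each point of index $k$ or $l$ relative to the points of index $j$ is the same in both cycles. Suppose that these eight points do not lie in a single gap of $j$. Given two of them, $y$ and $z$, in the same gap, choose a third one $w$ outside this gap. The order of $y$ and $z$ in the gap is determined by the circular preorder of $w,y,z$, which involves only $k$ and $l$. So the two cycles agree, a contradiction.

Thus, for each of the three indices, the points of the other two lie in one of its gaps. The complements of these three gaps are the blocks. The order inside a block is determined by two indices, so only the circular order of the blocks can differ.
\end{proof}

\subsection{The parity lemma}

\begin{lemma}[Parity Lemma]\label{parity}
Let $\cA$ and $\cB$ be arrangements of caps of dimension $2$ on four elements $1,2,3,4$ with distinct indices. Suppose that on each circle their cycles either agree, or consist of three blocks and differ by an exchange of blocks. Then the number of circles of the second kind is even.
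\end{lemma}
\begin{proof}
Suppose first that $\gamma_1$ is the only circle of the second kind. As in the proof of Theorem~\ref{coding}, we can identify the two spheres so that the caps $D_2,D_3,D_4$, and the six labeled points where $\gamma_1$ crosses their boundaries, are the same in $\cA$ and $\cB$. We obtain two oriented Jordan curves that cross $\gamma_2\cup\gamma_3\cup\gamma_4$ at the same six points and in the same directions. Let $f_x$ and $l_x$ be the first and the last point of the block of $x$. Between the blocks, one curve follows arcs $l_2f_3$, $l_3f_4$, $l_4f_2$, and the other follows arcs $l_2f_4$, $l_4f_3$, $l_3f_2$. Two of these arcs with a common endpoint lie in the same region of the subarrangement $\{2,3,4\}$. Hence all six lie in one region $R$, whose closure is a disk.

The arc from $f_x$ to $l_x$ lies in another region. Together with a chord of $R$ it forms a Jordan curve that meets $\gamma_x$ but neither of the other two circles. The union of those two circles is connected, so the chord does not separate the other four points on $\partial R$. Hence the three pairs $\{f_x,l_x\}$ are alternate sides of the hexagon formed by the six points. The only noncrossing perfect matching of a hexagon that avoids three alternate sides consists of the other three sides. But our curves provide two different such matchings, a contradiction.

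Suppose now that exactly $\gamma_1,\gamma_2,\gamma_3$ are of the second kind. The blocks on $\gamma_2$ and on $\gamma_3$ show that $\gamma_2\cap\gamma_4$, $\gamma_2\cap\gamma_3$ and $\gamma_3\cap\gamma_4$ lie in the same open side of $\gamma_1$. So on $\gamma_4$ the points of $2$ and $3$ lie in one of the two open arcs cut out by $\gamma_1$. The same holds after permuting $1,2,3$, so $\gamma_4$ also has three blocks. Reverse the orientation of the sphere of $\cB$. This reverses every cycle and exchanges $\ein$ with $\eout$, which amounts to an exchange of blocks on each of the four circles. The new arrangement differs from $\cA$ only on $\gamma_4$, and this has just been excluded.
\end{proof}

\begin{lemma}\label{triples}
Whether a circle is flipped depends only on its triple. Every set of four indices contains an even number of flipped triples.
\end{lemma}
\begin{proof}
A two-dimensional flat carries the circles of four indices, and the triple of each consists of the other three. Choose one circle of each index. By Lemmas~\ref{blocks} and~\ref{parity}, an even number of the chosen circles are flipped. Replacing one of them by its twin shows that twins are either both flipped or both unflipped. Any two circles with the same triple are connected by successive changes of one sign, and each change replaces a circle by its twin in a two-dimensional flat. Both assertions follow.
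\end{proof}

\subsection{Marked edges}
Suppose, for a contradiction, that some triple is flipped, and choose two indices $k,l$ in it. Put
\[
L=\{\,j : \{j,k,l\}\text{ is flipped}\,\},\qquad M=I\setminus(L\cup\{k,l\}).
\]
Then $L\ne\emptyset$ and $|L\cup M|=d$. We may assume that the subarrangement of $\Gamma$ indexed by $L\cup M$ is the standard one. Denote the coordinates by $x_i$, $i\in L\cup M$, and $z$.

For $j\in L$ and a choice of signs $\varepsilon$, let $C(j,\varepsilon)$ be the circle defined by $x_i=\varepsilon_ih$ for all $i\in(L\cup M)\setminus\{j\}$. The gaps of $j$ on it are edges of the standard arrangement. They have four \emph{types}: positive ($x_j>h$), negative ($x_j<-h$), north ($|x_j|<h$, $z>0$) and south ($|x_j|<h$, $z<0$). The circle is flipped, so one of these edges contains all its points of indices $k$ and $l$. We call it the \emph{marked edge}.

\begin{lemma}\label{marked}
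For $m\in M$, the type of the marked edge of $C(j,\varepsilon)$ does not depend on $\varepsilon_m$.
\end{lemma}
\begin{proof}
The two circles to be compared are the twins $c^+,c^-$ of index $m$ in a two-dimensional flat carrying the indices $j,m,k,l$. The triple $\{j,k,l\}$ is flipped and $\{m,k,l\}$ is not. By Lemma~\ref{triples}, one of $\{j,m,l\}$ and $\{j,m,k\}$ is flipped, say the first. So in this flat all four circles of indices $m$ and $k$ have three blocks.

Let $V$ be the set of their eight crossing points, and let $c$ be a circle of index $j$ or $l$. Two points of $V$ on a common circle of index $m$ or $k$ lie in the same open side of $c$, because of the blocks. By connectedness all of $V$ lies in one open side of $c$. Each of the two marked edges contains points of $V$. Taking $c$ of index $j$, we see that these edges are both positive, or both negative, or both between the caps of index $j$.

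It remains to exclude that one is north and the other south. Take $c$ of index $l$, and let $\Delta$ be the closed side of $c$ that misses $V$. The arcs $\Delta\cap c^+$ and $\Delta\cap c^-$ lie in the blocks of $l$, hence in the marked edges. The part of $\Delta$ between them is a quadrilateral $Q$ in the annulus $|x_m|\le h$, and its other two sides are disjoint arcs of $c$. The circles of index $j$ cut this annulus into four sectors, in the circular order positive, north, negative, south. Lift $Q$ to the universal cover of the annulus. It joins a north sector to a south sector, so it crosses an entire positive or negative sector. Each of its two sides on $c$ then meets both arcs that separate this sector from its neighbors. These two arcs belong to one circle of index $j$, which therefore meets $c$ in at least four points. This contradicts (A2).
\end{proof}

The contradiction will come from the following count.

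\begin{lemma}\label{count}
Consider an arrangement of caps of dimension $a\ge1$ on a set $E'\cup\{k\}$, where $k\notin E'$ has no twin. Let $\Delta$ be a closed side of $\gamma_k$, and suppose that no point of $\Delta$ lies on $a$ of the spheres $\gamma_e$, $e\in E'$. Then the regions contained in $\Delta$ have distinct sign vectors, and their number equals the number of rainbow subsets of $E'$ of size at most $a-1$.
\end{lemma}
\begin{proof}
We use induction on $a$ and then on $|E'|$. If $a=1$ there is one region. If $|E'|=a-1$ there are $2^{a-1}$, with distinct sign vectors, by (F1). Otherwise choose $e\in E'$ whose deletion leaves at least $a$ indices in all. The deletion of $e$ and the trace on $\gamma_e$ both satisfy the hypothesis. The regions of the trace in $\Delta$ have distinct sign vectors, so a region of the deletion in $\Delta$ contains at most one of them. If it contains one, Theorem~\ref{cells}(3) shows that it is cut into two regions, with opposite signs at $e$. So the sign vectors remain distinct and the two counts add up. They count the rainbow subsets that do not contain $e$ and those that do.
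\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{main}]
Let $W$ be the flat defined by $x_m=h$ for all $m\in M$. It has dimension $a=|L|\ge1$. The indices in $L$ induce on it a copy of the standard arrangement, whose cells we call \emph{standard}. Each standard circle of $W$ has one marked edge.

Let $\iota$ be the involution of $W$ that negates $z$ and the $x_j$, $j\in L$. The antipodal map preserves $\Gamma$, so it sends the marked edge of $C(j,\varepsilon)$ to that of $C(j,-\varepsilon)$, and the two have opposite types. By Lemma~\ref{marked}, restoring the signs on $M$ does not change the type. Hence $\iota$ preserves the set of marked edges of $W$. It has no fixed point, so it preserves no standard region. Therefore \emph{the number of standard regions of $W$ having a marked edge as a face is even.} (For $a=1$, an edge counts as a face of itself.)

The sphere $\gamma_k$ crosses each standard circle of $W$ twice, both times inside its marked edge. The union of these circles is connected, so all standard vertices lie in one open side of $\gamma_k\cap W$. Let $\Delta$ be the opposite closed side.

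A standard region meets the interior of $\Delta$ if and only if it has a marked edge as a face. Indeed, every marked edge meets the interior of $\Delta$. Conversely, add $\gamma_k$ to the standard arrangement of $W$ and consider a region contained in $\Delta$. Any vertex of this region is not standard, so it lies on a marked edge. That edge is a face of the surrounding standard region.

Apply Lemma~\ref{count} with $E'=L\cup\bar L$. The regions contained in $\Delta$ have distinct sign vectors, so they lie in distinct standard regions. Their number is
\[
\sum_{i=0}^{a-1}\binom ai2^i=3^a-2^a,
\]
which is odd. This contradiction shows that no circle is flipped.
\end{proof}

\begin{remark}
Central symmetry is essential here. Take four round caps of $\Sph^2$, centered at the vertices of a regular tetrahedron and overlapping slightly in pairs. This arrangement and its mirror image have isomorphic subarrangements of size three, but all four circles are flipped.
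\end{remark}

\section{LR characterization}\label{sec:LR}

In this section we realize systems of cycles, first by arrangements of caps and then by arrangements of double pseudohyperplanes. We then deduce Theorems~\ref{main} and~\ref{optimal} and Corollary~\ref{bodies}.

Let $E$ be as in Section~\ref{sec:caps}. A system of cycles $\CC$ of dimension $d$ on $E$ is \emph{realizable} if it comes from an arrangement of caps. It is \emph{locally realizable} if its restrictions to at most $d+2$ indices are realizable. In that case transposing two entries of $F$ reverses $\CC(F)$ and exchanges $\ein$ with $\eout$, since this can be checked on triples of symbols.

For a rainbow tuple $F$ with $|F|<d$, the \emph{contraction} $\CC/F$ is the system $G\mapsto\CC(F,G)$, of dimension $d-|F|$, on the elements whose indices do not occur in $F$. Taking traces shows that contractions of locally realizable systems are locally realizable. So are deletions that leave at least $d$ indices.

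\begin{theorem}\label{realize}
Every locally realizable system of cycles is realizable.
\end{theorem}

The proof is by induction on $d$ and then on $|E|$. We may assume that there are more than $d+2$ indices.

\subsection{Dimensions one and two}
For $d=1$ there is a single cycle. Place its symbols on a circle and let $D_e$ be the arc from $e^{\ein}$ to $e^{\eout}$.

Let $d=2$. Take disjoint oriented circles $c_e$, $e\in E$, with the symbols of $\CC(e)$ placed on $c_e$. For all $a,b$ with different indices, identify the point $b^{\ein}$ of $c_a$ with the point $a^{\eout}$ of $c_b$. If a point $p\in c_a$ carries symbols, let $V(p)$ consist of $a$ and the elements with a symbol at $p$. Put $p_a=p$, and for the other $b\in V(p)$ let $p_b$ be the point of $c_b$ directly identified with $p$. The realizations on three indices show that $V(p_b)=V(p)$ and $(p_b)_c=p_c$. So the class of $p$ is $\{p_b:b\in V(p)\}$, and each circle embeds in the quotient graph $G$.

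We next order the half-edges around this vertex. Each $b\in V(p)\setminus\{a\}$ has one half-edge that, according to its cycle, points into the cap of $a$. The realization on the indices of $a,b,c$ orders the half-edges of $b$ and $c$, and the realizations on four indices show that this order is transitive. Place these half-edges in this order to the left of $c_a$, and complete the rotation so that the two half-edges of each circle are opposite. Any two circles $c_b,c_c$ through the vertex then cross in the direction prescribed by $\CC$, as one sees in the realization on the indices of $a,b,c$.

A rotation in which the half-edges of each circle are opposite is determined by these pairwise crossing directions. Hence the restriction of our rotation system to any two, three or four indices is that of their realization, and is planar. By Theorem~\ref{planar}, $G$ embeds in an oriented sphere with this rotation system. Let $D_e$ be the disk to the left of $c_e$. A connected graph on the sphere is determined by its rotation system, so the curves of any two indices are embedded as in their realization. Thus (A1) and (A2) hold, and the cycles are those of $\CC$.

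\subsection{Insertion of a sphere}
Let $d\ge3$ and $e\in E$. By induction the deletion of $e$ is realized by an arrangement $\cA$ on a sphere $S$. We call its elements and flats \emph{old}. We shall define a function $s:S\to\{+,0,-\}$, the sign at $e$, with the following properties.
\begin{itemize}
\item If $e$ has a twin, then $s=-$ on $\gamma_{\bar e}$.
\item On each old flat $S_F$ such that $F\cup\{e\}$ is rainbow, the set $\{s\ge0\}$ is a cap with boundary $\{s=0\}$. Together with the trace of $\cA$ it realizes $\CC/F$.
\end{itemize}
The case $F=\emptyset$ proves the theorem. We define $s$ on $\gamma_{\bar e}$ as required, and then on the other old flats in order of increasing dimension.

\medskip\noindent\emph{Circles.}
Insert $e^{\ein}$ and $e^{\eout}$ on each circle as $\CC$ prescribes. We check that all circles through an old vertex $v$ give the same value $s(v)$. If $v\in\gamma_{\bar e}$, they all give $-$. Otherwise it suffices to compare two circles $S_F,S_{F'}$ through $v$ with $|F\cup F'|=d$. Both values are then read in a realization on the $d+1$ indices of $F\cup F'\cup\{e\}$.

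\medskip\noindent\emph{Flats of dimension two.}
The system $\CC/F$ has a realization. By $(*)$, the union of its old circles is homeomorphic to the union of the old circles of $S_F$, with labels and all signs preserved, including the sign at $e$. Lemma~\ref{extension}, applied to the old elements, extends this homeomorphism to the two spheres. We use it to transport the cap of $e$ to $S_F$.

\medskip\noindent\emph{Flats of dimension at least three.}
This step involves only $S_F$ and $\CC/F$, so to simplify the notation we take $F=\emptyset$. Let $Y$ be the union of the old spheres, on which $s$ is already defined, and let $Y^+,Y^0,Y^-$ be the level sets of $s$. Each old sphere carries an arrangement of caps, and their cells make $Y$ a regular cell complex. By induction on $d$, the system $\CC/e$ is realized by an arrangement $\cA'$ on a $(d-1)$-sphere $S'$. Give all points of $S'$ the sign $0$ at $e$, and the sign $-$ at $\bar e$ if there is a twin. We embed $S'$ in $S$ in five steps.

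\smallskip
\emph{Step 1: the skeleton.} A circle of $\cA'$ is defined by $d-2\ge1$ old elements. The same elements define a circle of $Y^0$, which lies on an old sphere and has the same cycle. The exchange argument proving $(*)$ applies to the labels whose support contains $e$, both in $\cA'$ and in $Y^0$, and it uses only these circles. So the two $1$-skeleta correspond. Applying Lemma~\ref{extension} to the proper flats of $\cA'$, we obtain a sign-preserving homeomorphism $\psi$ from the $(d-2)$-skeleton of $\cA'$ onto $Y^0$.

\smallskip
\emph{Step 2: locating the regions.} Let $\tau$ be a region of $\cA'$, and let $X$ be its sign vector on the old elements. The sphere $\psi(\partial\tau)$ lies in the set $Z_X$ of $\cA$, and it is connected because $d\ge3$. By Lemma~\ref{extension} it lies in the boundary of a unique closed region $B$ of $\cA$ with sign vector $X$. The spheres assigned to the same $B$ come from regions of $\cA'$ with the same sign vector. By Theorem~\ref{cells}(2) they are pairwise disjoint.

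\smallskip
\emph{Step 3: filling in.} In a regular cell complex, a point of a cell $\rho$ has a neighborhood that is, cell by cell, the product of $\rho$ with the open cone over the order complex of the cells strictly above $\rho$. Let $\rho\subseteq Y^0$ be a cell of positive dimension, and let $K$ be the set of its old zeros. By the local model in each old sphere, the cells of $Y$ above $\rho$ correspond to the vectors of $\{+,0,-\}^{K\cup\{e\}}$ with a zero in $K$. So near a point of $\rho$, the space $Y$ is the union of the coordinate hyperplanes $x_f=0$, $f\in K$, of $\mathbb R^d$, and $s$ is the sign of a further coordinate $x_e$. If the point lies on $\psi(\partial\tau)$, then locally $\partial B$ is the boundary of an orthant in the coordinates $K$, and $\psi(\partial\tau)$ is its section by $x_e=0$.

Thus $\psi(\partial\tau)$ is a subcomplex of $\partial B$, locally flat outside the vertices. By (F2) it bounds a cap of $\partial B$. It therefore bounds a $(d-1)$-ball in $B$ that cuts $B$ into two balls, and we extend $\psi$ by mapping $\tau$ onto its interior. Every other sphere assigned to $B$ is connected and misses this $(d-1)$-ball, so it lies on the boundary of one of the two pieces, and we repeat the operation there. In the end we obtain an embedded sphere $\gamma_e=\psi(S')$ with $\gamma_e\cap Y=Y^0$, and a regular cell decomposition of $S$ in which $\gamma_e$ is a subcomplex.

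\smallskip
\emph{Step 4: the two sides.} The sets $Y^+$ and $Y^-$ are connected. Indeed, each meets every old sphere other than $\gamma_{\bar e}$ in an open ball. Two such balls intersect when their indices differ, because $d\ge3$. Moreover $\gamma_{\bar e}\subseteq Y^-$ meets all the old spheres of other indices. By the Jordan--Brouwer theorem, $S\setminus\gamma_e$ has two components, each with frontier $\gamma_e$. Every $d$-cell has points of $Y^+\cup Y^-$ on its boundary, so each component meets $Y^+\cup Y^-$. Hence one component contains $Y^+$ and the other contains $Y^-$. Extend $s$ to $S$ accordingly, with $s=0$ on $\gamma_e$.

\smallskip
\emph{Step 5: flatness.} Let $\rho\subseteq\gamma_e$ be a cell of positive dimension, with zeros $K\cup\{e\}$. By Step~3 and the local model in $\cA'$, the cells of dimension less than $d$ above $\rho$ correspond to the vectors of $\{+,0,-\}^{K\cup\{e\}}$ with at least one zero. So the $(d-1)$-skeleton is locally the union of all the corresponding coordinate hyperplanes. The boundary of a $d$-cell above $\rho$ is a $(d-1)$-sphere, locally contained in the boundary of the orthant given by its sign vector. By invariance of domain it locally equals that boundary. Each $(d-1)$-cell is a face of exactly two $d$-cells, which have opposite signs at its zero. So each orthant corresponds to exactly one $d$-cell above $\rho$. The poset of cells above $\rho$ is therefore all of $\{+,0,-\}^{K\cup\{e\}}$, and $\gamma_e$ is locally flat along $\rho$. By (F2), $D_e=\{s\ge0\}$ is a cap.

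\smallskip
We now check the axioms. Condition (A2) holds for a flat inside an old sphere by the previous stages, for the flat $\gamma_e$ because $\cA'$ is an arrangement, and for $S$ by Step~5. If $e$ has a twin, then $\gamma_e$ misses $D_{\bar e}$ and $\gamma_{\bar e}$ misses $D_e$. So $D_e\cap D_{\bar e}$ is open and closed in $S$, hence empty, and (A1) holds. Finally, every circle lies on an old sphere and so has the prescribed cycle. This completes the proof of Theorem~\ref{realize}. \qed

\subsection{From cycles to chirotopes}

\begin{proof}[Proof of Theorem~\ref{cycles}]
The condition is necessary. If it holds, Theorem~\ref{realize} gives an arrangement of caps with the prescribed cycles, and parts (3) and (2) of Lemma~\ref{symmetry} turn it into an arrangement of double pseudohyperplanes.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
The condition on $\chi$ is necessary. Suppose that it holds. For $d+1\le|J|\le d+3$, let $\Gamma_J$ be an arrangement whose chirotope is the restriction of $\chi$ to $J$. By Section~\ref{sec:chiro} it is unique up to isomorphism, so the cycles of the $\Gamma_J$ are compatible with restriction.

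Fix a rainbow $(d-1)$-tuple $F$. Together with $F$, any four symbols involve at most $d+3$ indices. So all sets of at most four symbols receive compatible circular preorders. We merge them, as in \cite[Section~5]{HP}. Fix a symbol $x$, and compare $y$ with $z$ by their positions starting from $x$. This comparison is transitive, as one sees on the sets $\{x,y,z,w\}$. The same sets show that the resulting circular preorder has the prescribed restriction to every triple.

We obtain a system of cycles that restricts to that of each $\Gamma_J$. By Theorem~\ref{cycles} it comes from an arrangement. By Lemma~\ref{symmetry}(1), the chirotope of this arrangement is $\chi$.
\end{proof}

The subsets of size $d+3$ were used only to merge the circular preorders. For $d=2$, the symbols on the circle $\gamma_i$ are the bitangents of the body of index $i$. This proves Corollary~\ref{bodies}.

\subsection{Optimality}
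Consider round caps $\pm\langle a_i,x\rangle\ge r_i$ of $\Sph^d$, with $r_i>0$. Suppose that any $d$ of their boundary hyperplanes with distinct indices meet in a line through the open unit ball. Then (A1) and (A2) hold, and by Lemma~\ref{symmetry}(2) the caps define an arrangement of double pseudohyperplanes.

\begin{proof}[Proof of Theorem~\ref{optimal}]
Take vectors $a_i$, any $d+1$ of which are independent, and let all $r_i$ be equal and sufficiently small. We call the resulting arrangement \emph{thin}. On a circle $S_F$ the caps are close to half-circles, so the positive caps of two indices $j,k$ each contain exactly one end of the other. Write $j\to k$ if $k^{\ein}\in D_j$. Exactly one of $j\to k$ and $k\to j$ holds, according to the sign of $\det(a_F,a_j,a_k)$, and this determines the cycle on these two indices. So there are exactly two isomorphism classes of thin arrangements on $d+1$ given indices, one for each sign of the determinant. This proves the second half of (1). The first half was seen in the proof of Lemma~\ref{symmetry}.

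For (3), let $I$ be the disjoint union of a $(d-1)$-set $F$ and $\{1,2,3,4\}$. Assign thin classes to the $(d+1)$-subsets of $I$ so that, on the circle $S_F$,
\[
4\to1,\quad 4\to2,\quad 4\to3,\qquad 1\to2\to3\to1 .
\]
The restriction to any $d+2$ indices is a chirotope. Indeed, the signs of the maximal minors of $d+2$ vectors in $\mathbb R^{d+1}$ can be prescribed freely, through the signs of their linear dependence. Suppose that the whole map were a chirotope. The arcs of $D_1,D_2,D_3$ on $S_F$ would begin inside the arc of $D_4$ and end outside it. Then $j\to k$ whenever $j^{\ein}$ precedes $k^{\ein}$ along that arc. So $\to$ would be transitive on $\{1,2,3\}$, which it is not.

For (2), take the caps $\pm x_i\ge\eta$, $1\le i\le d+1$, and $\pm(x_1+\dots+x_{d+1})\ge t$, where $1<t<\sqrt2$ and $\eta$ is small. They satisfy the condition above. The circle defined by $\sum x_i=t$ and by $x_i=\eta$ for $i\ge4$ is close to the circle $x_1+x_2+x_3=t$ of $\Sph^2$. Since $t>1$, the latter meets each coordinate plane at two points whose other two coordinates are positive. So the indices $1,2,3$ form three blocks. Exchange two blocks in this cycle and in the antipodal one. The restrictions to $d+1$ indices do not change. An arrangement with the new cycles would have the same chirotope as the original one without being isomorphic to it, contrary to Theorem~\ref{main}.
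\end{proof}

\section{Conclusion and open problems}\label{sec:open}

Arrangements of double pseudohyperplanes are determined on $d+1$ indices, their topology is decided on $d+2$, and their chirotopes are recognized on $d+3$. We leave three questions open.

The geometric representation theorem and the homotopy theorem of \cite{HP} are planar statements, and we have extended neither. For $d\ge3$, are any two arrangements of the same size connected by mutations?

The definition requires any $d$ members to form the standard arrangement. Is there an LR characterization for a wider class in which members may be dependent, as the elements of a nonuniform oriented matroid are?

What is the least $f(g)$ such that an arrangement of double pseudolines has genus at most $g$ whenever its subarrangements of size at most $f(g)$ do? Theorem~\ref{genus} and the examples of \cite[Section~5]{HP} give $f(1)=4$. For pseudocircles on orientable surfaces the answer is $4g+4$ \cite{CMRS}.

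\appendix
\section{Cell decompositions}

We prove Theorem~\ref{cells} by induction on $d$ and then on $|E|$. For $d=1$ the cells are points and arcs, and adjacent arcs have different sign vectors. For $|E|=d$ the theorem follows from (F1). In the remaining cases, let $e$ be any element whose deletion leaves at least $d$ indices.

By induction on $d$, the trace on each sphere $\gamma_f$ is a regular cell complex satisfying (2). These complexes agree on their intersections, since their cells are defined by the same sign vectors. So their union $Y$ is a regular cell complex, and (2) holds for its cells. It remains to treat the regions.

Let $B$ be the closure of a region of $\cA\setminus e$. By induction it is a ball, and $\partial B$ is a subcomplex of $Y$. Let $\tau_1,\dots,\tau_m$ be the closures of those regions of the trace on $\gamma_e$ that lie in the interior of $B$. These regions have the same sign vector, so the $\tau_i$ are pairwise disjoint $(d-1)$-balls. Each meets $\partial B$ exactly in its own boundary, which is a subcomplex.

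Consider a point of $\partial\tau_1$ that is not a vertex of $\cA$. In the local model, $B$ is a product $O\times\mathbb R$, where $O$ is an intersection of coordinate half-spaces, and $\tau_1=O\times\{0\}$. So $\partial\tau_1$ is locally flat in $\partial B$ outside the vertices. By (F2) it divides $\partial B$ into two balls $P$ and $P'$.

The spheres $P\cup\tau_1$ and $P'\cup\tau_1$ are subcomplexes of $Y$. Near any point that is not a vertex, each of them is the boundary of an intersection of coordinate half-spaces, and so is locally flat in $S$. If $d=3$, every vertex of either sphere lies on one of its edges. This edge is tame, because it lies on the boundary $\gamma_f$ of a cap. By (F2), each of the two spheres bounds a ball contained in $B$. These balls meet in $\tau_1$ and cover $B$, since $S\setminus(\partial B\cup\tau_1)$ has three components by Alexander duality.

Each remaining $\tau_i$ is connected and disjoint from $\tau_1$. It therefore lies in one of the two balls, which coincides with $B$ near $\tau_i$. We repeat the argument in that ball. In the end $B$ is divided into $m+1$ balls, whose boundaries are subcomplexes of $Y$ and whose interiors are the regions of $\cA$ in $B$. This proves (1) and (3).

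Since the $\tau_i$ are disjoint, two of these balls meet only if they lie on opposite sides of some $\tau_i$. In that case their signs at $e$ differ. Now take two regions of $\cA$ with the same sign vector that lie in different regions of $\cA\setminus e$. Those two regions of $\cA\setminus e$ also have the same sign vector, so their closures are disjoint by induction. This proves (2). \qed

\end{document}
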